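\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}{\bf Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Mather's problem with degenerate diffusion]
{The Aubry set and Mather's problem for degenerate viscous Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

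\maketitle

\begin{abstract}
We describe the set of all solutions of the ergodic problem for a degenerate viscous Hamilton--Jacobi equation with a strictly convex Hamiltonian. We attach a compact Aubry set to the equation, and prove that the difference of two solutions maps it onto a null set whenever the diffusion matrix has corank at most two. The solutions then form a family whose dimension is the number of connected components of the Aubry set. In particular, they are unique up to constants exactly when this set is connected. The threshold two is optimal for $C^2$ Hamiltonians. For first order equations, results of this type are due to Mather and to Fathi, Figalli and Rifford.
\end{abstract}

\section{Introduction and main results}

This paper is concerned with the multiplicity of solutions of the ergodic problem
\[
{\rm (E)}\qquad F[u]:=-\tr(A(x)D^2u)+H(x,Du)=c\qquad\text{in }\T^n .
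\]
Here $\T^n=\R^n/\mathbb Z^n$, the unknowns are $u\in C(\T^n)$ and $c\in\R$, and the matrix $A(x)\ge0$ may degenerate and change rank. Equations and inequalities are understood in the viscosity sense. Our standing assumptions are the following.
\begin{itemize}
\item[(H1)] $H\in C^2(\T^n\times\R^n)$ is convex in $p$, and for some $m>1$ and $C>0$,
\[
H\ge C^{-1}|p|^m-C,\quad |H|+|D_xH|\le C(1+|p|^m),\quad |D_pH|\le C(1+|p|^{m-1}).
\]
\item[(H2)] $A=\sigma\sigma^T$, where $\sigma$ is a Lipschitz matrix field on $\T^n$ with finitely many columns $\sigma_l$.
\end{itemize}
For the second theorem we also need
\begin{itemize}
\item[(H3)] $D^2_{pp}H>0$ everywhere, and $\sigma\in C^{1,1}$.
\end{itemize}

We recall the basic theory from Armstrong and Tran \cite{AT}. For Lipschitz $g$ and $\lambda\in(0,1]$, the equation
\begin{equation}\label{disc}
\lambda w+F[w]=g\qquad\text{in }\T^n
\end{equation}
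obeys the comparison principle and has a unique solution. Its Lipschitz constant is bounded in terms of $\|g\|_{W^{1,\infty}}$, uniformly in $\lambda$. Consequently (E) is solvable for exactly one constant $c$, which we normalize to be $0$. All solutions of (E) have a common Lipschitz constant $K$.

If $A>0$, the solution of (E) is unique up to constants. If $A\equiv0$, weak KAM theory explains the failure of uniqueness: a solution is determined by one number on each static class of the Aubry set, see Fathi and Siconolfi \cite{FS}. Mather's problem \cite{M1,M2} asks whether the space of these classes is totally disconnected. When it is, the classes are the connected components of the Aubry set, and counting solutions becomes a topological matter. Mather \cite{M1} gave a positive answer in low dimensions. Fathi, Figalli and Rifford \cite{FFR} did so for $C^2$ data when $n\le2$, and for smoother data when $n=3$. See also Sorrentino \cite{So}.

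Much less is known between these two extremes. The structure of the solution set of (E) is among the open questions in \cite[Chapter 6]{LMT}. Mitake and Tran \cite{MT2} proved that a solution is determined by its integrals against stochastic Mather measures. Gomes, Mitake and Tran \cite{GMT} introduced a Peierls barrier and an Aubry set, working with probability measures in place of points (see also \cite{Gh}). These results do not tell how many solutions there are. For finitely many states, Akian and Gaubert \cite{AG} identified the solution set with a convex semilattice whose dimension is at most the number of critical classes. Akian, David and Gaubert \cite{ADG} obtained an analogue on the torus for problems with finitely many stabilizable rest points at which the cost is minimal. To our knowledge, Mather's problem has not been solved for general degenerate diffusions, even when $n=2$.

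We solve it here under a sharp condition on the rank of $A$. In the first order case one applies a Sard theorem to the $C^{1,1}$ subsolutions of Bernard \cite{Be}. This route is closed once diffusion is present, since there may be no $C^1$ subsolution at all (Example \ref{ex:kink}). We use two estimates on Mather measures instead. First, the difference of two solutions oscillates by $O(r^2)$ on the ball of radius $r$ around most points of any Mather measure. Second, a diffusion of rank $k$ forces those balls to fill a volume of order $r^{n-k}$. Comparing volumes then bounds the number of values that the difference can take on the Aubry set.

Let us fix the terminology. A \emph{subsolution} is a Lipschitz function with $F[u]\le0$, and $\cS$ is the set of subsolutions. We say that $u\in\cS$ is \emph{strict at} $y$ if $F[u]\le-f$ for some continuous $f\ge0$ with $f(y)>0$. The \emph{Aubry set} is the compact set
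\[
\cA:=\{y\in\T^n:\text{ no subsolution is strict at }y\}.
\]
Write $x\sim y$ if $u(x)-u(y)$ is the same for all $u\in\cS$, and $[y]$ for the class of $y$. The classes of points of $\cA$ are the \emph{static classes}. For $A\equiv0$ these are the usual notions \cite{FS}.

Let $L(x,q)=\sup_p\,(p\cdot q-H(x,p))$. A compactly supported probability measure $\mu$ on $\T^n\times\R^n$ is \emph{holonomic} if
\[
\int\big(q\cdot D\varphi-\tr(AD^2\varphi)\big)\,d\mu=0\qquad\text{for all }\varphi\in C^2(\T^n).
\]
It is a \emph{Mather measure} if in addition $\int L\,d\mu=0$; compare \cite{G,MT1}. For $E\subset\T^n$ we write $\mu(E)$ for $\mu(E\times\R^n)$, and say that $\mu$ \emph{lives on} $E$ if $\mu(E)=1$.

Our first theorem provides the framework.

\begin{thm}\label{thm:aubry}
Assume {\rm(H1), (H2)}.
\begin{itemize}
\item[(i)] $\cA\ne\emptyset$, and some $u_*\in\cS$ is smooth with $F[u_*]<0$ in $\T^n\setminus\cA$.
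\item[(ii)] For $y\in\T^n$, the following are equivalent.
\begin{itemize}
\item[(a)] $y\in\cA$.
\item[(b)] Some Mather measure lives on $[y]$.
\item[(c)] For every $\del>0$ and every open $U\ni y$, some holonomic $\mu$ satisfies $\int L\,d\mu<\del\mu(U)$.
\end{itemize}
\item[(iii)] Restriction to $\cA$ is an order isomorphism, and an isometry for the sup-norm, from the set of solutions of {\rm(E)} onto $\cT:=\{u|_{\cA}:u\in\cS\}$. The set $\cT$ is closed, convex, and stable under maxima and addition of constants.
\end{itemize}
\end{thm}

Put $\cA_k:=\{x\in\cA:\rank A(x)=k\}$. We denote by $\dim_PE$ the packing dimension of $E$. This is the infimum of those $d$ for which $E$ is a countable union of sets of upper box dimension less than $d$. Our main result is the following.

\begin{thm}\label{thm:main}
Assume {\rm(H1)--(H3)}. Any two solutions $u,v$ of {\rm(E)} satisfy
\begin{equation}\label{dimbound}
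\dim_P\,(u-v)(\cA)\le\frac12\max_{k:\,\cA_k\ne\emptyset}\,(\dim_P\cA_k-k).
\end{equation}
Suppose moreover that $\rank A\ge n-2$ on $\cA$, or more generally that
\[
{\rm(R)}\qquad\dim_P\cA_k<k+2\quad\text{whenever }0\le k\le n-3 .
\]
Then the following hold.
\begin{itemize}
\item[(i)] $(u-v)(\cA)$ has Lebesgue measure zero for all solutions $u,v$.
\item[(ii)] The static classes are the connected components of $\cA$.
\item[(iii)] The solution of {\rm(E)} is unique up to constants if and only if $\cA$ is connected.
\item[(iv)] If $\cA$ has $N<\infty$ components and $y_i$ is a point of the $i$-th one, then $u\mapsto(u(y_1),\dots,u(y_N))$ is an isometry from the set of solutions onto a closed convex subset of $(\R^N,|\cdot|_\infty)$ with nonempty interior. If $\cA$ has infinitely many components, $\cT$ is infinite dimensional.
\end{itemize}
\end{thm}

Condition (R) is empty if $n\le2$. If $n=3$, it holds as soon as $A$ vanishes nowhere. A smooth $a\ge0$ is a finite sum of squares of $C^{1,1}$ functions \cite{FP}, so the theorem also covers $A=aI_n$ in every dimension when $\dim_P\{a=0\}<2$. Example \ref{ex:sharp} shows that (i)--(iii) can fail if $\rank A\equiv n-3$, and that the number $2$ in (R) cannot be increased. The Hamiltonian in that example has only finite smoothness. We do not know whether corank three can be allowed for $C^\infty$ data, as it can when $A\equiv0$ and $n=3$.

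\medskip
Section \ref{sec:key} constructs the objects of Theorem \ref{thm:aubry} and derives the two estimates described above. The first of them rests on a three-point lemma, which is proved in Section \ref{sec:three}. Section \ref{sec:proof} contains the proofs of both theorems and the examples.

\section{Key observations and estimates}\label{sec:key}

\subsection{Regularization and Mather measures}

Holonomic measures act only on $C^2$ functions, so we need smooth approximate subsolutions. For $A=aI_n$ they are supplied by the commutation lemma of Mitake and Tran \cite{MT1}, where they are tested against Mather measures as we do below. Matrix versions appear in \cite{MT2,GMT}. We include a proof of the form we use.

\begin{lem}\label{lem:smooth}
Let $u$ be Lipschitz, $g$ continuous, and $F[u]\le g$. For every $\ep>0$ there is $u_\ep\in C^\infty(\T^n)$ with
\[
|u_\ep-u|\le\ep,\qquad|Du_\ep|\le\Lip u,\qquad F[u_\ep]\le g+\ep .
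\]
\end{lem}

\begin{proof}
Let $u^\del(x)=\max_y\{u(y)-|x-y|^2/(2\del)\}$ for $\del\in(0,1)$. Then $\Lip u^\del\le\Lip u$, and $\mathsf M:=D^2u^\del+\del^{-1}I$ is a nonnegative matrix valued measure.

Let $u^\del$ be twice differentiable at $x$, with gradient $p$ and Hessian $X$, and let $y$ be a maximizer. Then $y-x=\del p$. For $\tau>0$ define a symmetric matrix $Y$ by
\[
Y\zeta\cdot\zeta=\min_\xi\big\{(X+\tau I)\xi\cdot\xi+\del^{-1}|\xi-\zeta|^2\big\}.
\]
The minimizing $\xi$ is linear in $\zeta$. Inserting it in
\[
u(y+\zeta)\le u^\del(x+\xi)+|x+\xi-y-\zeta|^2/(2\del)
\]
shows that $(p,Y)$ is a superjet of $u$ at $y$. The choice $\zeta=\sigma_l(y)$, $\xi=\sigma_l(x)$ gives $\tr(A(y)Y)\le\tr(A(x)(X+\tau I))+C\del$. Letting $\tau\to0$, we get $F[u^\del]\le g+\omega(\del)$ almost everywhere, where $\omega(0+)=0$. As the singular part of $\mathsf M$ is nonnegative,
\[
\tr(A\mathsf M)\ge f:=H(\cdot,Du^\del)-g-\omega(\del)+\del^{-1}\tr A,\qquad|f|\le C/\del .
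\]

Now let $v=\gamma_\eta*u^\del$, with $\gamma_\eta$ a standard mollifier and $\eta<\del$. Then $\tr(\gamma_\eta*\mathsf M)=\Delta v+n/\del\le C/\eta$. By (H2), for $|x-z|\le\eta$ and $\theta\in(0,1)$ we have $A(x)\ge(1-\theta)A(z)-C\eta^2\theta^{-1}I$. Therefore
\[
\tr(AD^2v)\ge(1-\theta)\gamma_\eta*f-\del^{-1}\tr A-C\eta/\theta .
\]
Jensen's inequality yields $F[v]\le g+\omega(\del)+C\theta/\del+o(1)$ as $\eta\to0$. It remains to choose $\del$, then $\theta$, and then $\eta$ small.
\end{proof}

By this lemma, convexity and stability, $F[u_j]\le g_j$ with continuous $g_j$ implies $F[\sum\theta_ju_j]\le\sum\theta_jg_j$ for any convex weights $\theta_j$. Countably many terms are allowed if $\sum\theta_j(\|u_j\|_{W^{1,\infty}}+\|g_j\|_\infty)<\infty$. In particular $\cS$ is convex. It is also stable under maxima.

\begin{lem}\label{lem:test}
Let $u$ be Lipschitz, $g$ bounded and upper semicontinuous, and $F[u]\le g$.
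\begin{itemize}
\item[(i)] $\int(L+g)\,d\mu\ge0$ for every holonomic $\mu$.
\item[(ii)] If $v$ solves {\rm(E)}, then $g\ge0$ at some maximum point of $u-v$.
\end{itemize}
\end{lem}

\begin{proof}
Write $g$ as a decreasing limit of continuous $g_j$, and apply Lemma \ref{lem:smooth} with $g_j$. For (i), integrate
\[
q\cdot Du_\ep-\tr(AD^2u_\ep)-L\le F[u_\ep]\le g_j+\ep .
\]
If (ii) fails, then for some $j$ we have $g_j<0$ on the compact set where $u-v$ is maximal. For small $\ep$ it follows that $F[u_\ep]<0$ at the maximum points of $u_\ep-v$. This is impossible, because $v$ is a supersolution.
\end{proof}

If $F[u]\le-f$ with $f\ge0$, then (i) gives $\int f\,d\mu=0$ for each Mather measure $\mu$. Hence \emph{all Mather measures live on $\cA$}.

Set $R:=\max\{|D_pH(x,p)|:|p|\le K\}$. The next lemma is a form of the uniqueness theorem of \cite{MT2}. We prove it by duality, in the manner of \cite{IMT}.

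\begin{lem}\label{lem:contact}
Let $u\in\cS$, let $v$ solve {\rm(E)}, and let $Z$ be the set of maximum points of $u-v$. There is a Mather measure supported in $Z\times\ol B_R$.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{lem:test}(i), no holonomic measure on $Z\times\ol B_R$ has $\int L\,d\mu\le0$. By the Hahn--Banach theorem, the affine subspace
\[
\{q\cdot D\varphi-\tr(AD^2\varphi)-L:\varphi\in C^2(\T^n)\}\subset C(Z\times\ol B_R)
\]
must then meet the open cone of negative functions. So there are $\varphi$, $\del>0$ and an open $U\supset Z$ with $q\cdot D\varphi-\tr(AD^2\varphi)-L\le-\del$ on $U\times\ol B_R$.

Let $\psi=(1-\theta)u_\ep+\theta\varphi$ with $\ep=\theta^2$. For small $\theta$, the maximum of $\psi-v$ is attained at some $x\in U$. There $F[\psi](x)\ge0$ and $|D\psi(x)|\le K$. On the other hand, taking $q=D_pH(x,D\psi(x))\in\ol B_R$, we find
\[
F[\psi](x)=q\cdot D\psi-\tr(AD^2\psi)-L(x,q)\le\theta^2-\theta\del<0,
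\]
a contradiction.
\end{proof}

Taking $u=v$ shows that Mather measures exist, and hence that $\cA\ne\emptyset$.

\subsection{Strict subsolutions and static classes}

The next two propositions extend results of \cite{FS}. For weakly coupled first order systems, see \cite{DZ}.

\begin{prop}\label{prop:strict}
Some $u_*\in\cS$ is smooth with $F[u_*]<0$ in $O:=\T^n\setminus\cA$.
\end{prop}

\begin{proof}
A countable convex combination of strict subsolutions gives $u\in\cS$ and a continuous $f\ge0$ with $F[u]\le-f$ and $f>0$ in $O$. We smooth $u$ by Richberg's method \cite{R}.

Take balls $B_j'\Subset B_j\Subset O$ such that the $B_j'$ cover $O$ and the $B_j$ are locally finite in $O$. Let $\chi_j:\T^n\to[-1,1]$ be smooth, equal to $1$ on $B_j'$ and to $-1$ near $\partial B_j$. Choose $\ep_j\le\dist(B_j,\cA)$ so small that $\varphi_j:=u_{\ep_j/4}+\ep_j\chi_j$ satisfies $|D\varphi_j|\le\Lip u+1$ and $F[\varphi_j]\le-f/2$ on $\ol B_j$. For $x\in O$ put
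\[
u_*(x)=\int\max_{j:\,x\in B_j}\Big(\varphi_j(x)+\frac{\ep_jt_j}4\Big)\prod_{j:\,x\in B_j}\gamma(t_j)\,dt_j,
\]
where $\gamma$ is a smooth probability density supported in $(-1,1)$.

The $j$-th entry of the maximum is larger than $u$ on $B_j'$, and smaller than $u$ near $\partial B_j$. So locally $u_*=\Theta(\varphi_{j_1},\dots,\varphi_{j_s})$, where $\Theta$ is smooth, convex, nondecreasing, and commutes with adding a constant to all arguments. Thus $Du_*=\sum\theta_jD\varphi_j$ and $D^2u_*\ge\sum\theta_jD^2\varphi_j$, with convex weights $\theta_j(x)$. It follows that $F[u_*]\le-f/2$ in $O$.

Finally set $u_*=u$ on $\cA$. Since $u\le u_*\le u+2\dist(\cdot,\cA)$, the function $u_*$ is Lipschitz. A test function touching it from above at a point of $\cA$ also touches $u$ from above there. Hence $u_*\in\cS$.
\end{proof}

We record a consequence. If $\chi$ is smooth and locally constant near $\cA$, then $D\chi$ is supported in a compact subset of $O$, and so
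\begin{equation}\label{bump}
u_*+t\chi\in\cS\qquad\text{for all small }|t|.
\end{equation}

\begin{prop}\label{prop:extend}
For every $u\in\cS$ there is a solution $\bar u\ge u$ of {\rm(E)} with $\bar u=u$ on $\cA$.
\end{prop}

\begin{proof}
Let $w_\lambda$ solve \eqref{disc} with $g=\lambda u$. By comparison $w_\lambda\ge u$. Hence $F[w_\lambda]=-\lambda(w_\lambda-u)$ shows that $w_\lambda$ is a subsolution which is strict wherever $w_\lambda>u$. Therefore $w_\lambda=u$ on $\cA$. The $w_\lambda$ are equi-Lipschitz, and any limit point as $\lambda\to0$ has the required properties.
\end{proof}

\begin{prop}\label{prop:class}
For every $y\in\cA$ there is a Mather measure supported in $([y]\cap\cA)\times\ol B_R$.
\end{prop}

\begin{proof}
Let $(u_j)_{j\ge1}$ be uniformly dense in $\{u\in\cS:u(y)=0\}$. Choose convex weights $\theta_j>0$ with $\sum\theta_j\Lip u_j<\infty$. The functions
\[
\phi=\sum\theta_j\max(u_j,u_1),\qquad\psi=\sum\theta_j\frac{u_j+u_1}2
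\]
are subsolutions, and $\phi-\psi=\frac12\sum\theta_j|u_j-u_1|$ vanishes exactly on $[y]$. Let $\bar\phi$ be given by Proposition \ref{prop:extend}. Then $\psi-\bar\phi\le\psi-\phi\le0$, with equalities at $y$. So all maximum points of $\psi-\bar\phi$ lie in $[y]$, and Lemma \ref{lem:contact} applies.
\end{proof}

\subsection{Key estimates}

From now on (H3) is assumed, except in the proof of Theorem \ref{thm:aubry}. Let $u,v$ be solutions of (E), viewed as periodic functions on $\R^n$. Put $Q(s)=\frac12|s|^2+\frac14|s|^4$. For $M\ge1$, $h\in(0,1]$ and $e\in\R^n$ with $|e|\le1$, define
\begin{equation}\label{defG}
G(x)=\max_{y,z\in\R^n}\left\{\frac{u(x+z+y)+v(x+z-y)}2-Mh^2Q\Big(\frac yh-e\Big)-\frac{|z|^2}{2h^2}\right\}.
\end{equation}
This function is periodic and $K$-Lipschitz. Let $\rho(x)$ be the smallest value of $|y/h-e|$ among the maximizers $(y,z)$. Then $\rho$ is bounded and lower semicontinuous.

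For a maximizer, write $x_\pm=x+z\pm y$ and $s=y/h-e$. Comparing with $z=0$, and varying $x_+$ and $x_-$ separately, we obtain
\begin{equation}\label{first}
|z|\le2Kh^2,\qquad p_+\in D^+u(x_+),\qquad p_-\in D^+v(x_-),
\end{equation}
where $p_\pm:=z/h^2\pm Mh\,DQ(s)$.

\begin{lem}[A three-point lemma]\label{lem:three}
There are $\theta_0>0$ and $M_0\ge1$, depending only on $H$ and $\sigma$, such that for all $M\ge M_0$,
\[
F[G]\le\theta_0Mh^2\,(M_0-M\rho^2)\qquad\text{in }\T^n .
\]
\end{lem}

The proof is given in Section \ref{sec:three}. Tripling the variables goes back to the semiconcavity estimates of Ishii and Lions \cite{IL}. What matters here is the negative term on the right hand side. We use it once at a maximum point and once under a Mather measure.

\begin{prop}\label{prop:semi}
There is $C$ such that $u(x)-C|x|^2$ is concave on $\R^n$ for every solution $u$ of {\rm(E)}.
\end{prop}

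\begin{proof}
Take $v=u$, $e=0$ and $M=M_0$, and let $\beta(h)=\max(G-u)$. By Lemmas \ref{lem:three} and \ref{lem:test}(ii), this maximum is attained at a point $x$ with $\rho(x)\le1$. So there is a maximizer at $x$ with $|y|\le h$ and $|z|\le2Kh^2$. This gives $\beta(h)\le Ch$. Using the same $x,y,z$ at scale $h/2$ gives $\beta(h)\le\beta(h/2)+Ch^2$. Iterating, we obtain $\beta(h)\le Ch^2$. Now take $z=0$ and $h=|y|$ in \eqref{defG} to get
\[
u(x+y)+u(x-y)-2u(x)\le C|y|^2\qquad\text{for all }x\text{ and }0<|y|\le1.\qedhere
\]
\end{proof}

The following estimate replaces the missing $C^{1,1}$ regularity. It is related to the $L^2$ bounds for difference quotients of Evans and Gomes \cite{EG} and Gomes \cite{G}, which concern $A=0$ and constant $A$.

\begin{prop}\label{prop:flat}
Let $\kappa=1/(2\sqrt n)$. For each $\del\in(0,1)$ there is $C_\del$ such that
\[
\mu\Big(\big\{x:\ \osc_{B(x,r)}(u-v)\le C_\del r^2\big\}\Big)\ge1-\del
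\]
for all solutions $u,v$, all Mather measures $\mu$, and all $r\in(0,\kappa]$.
\end{prop}

\begin{proof}
Let $h=r/\kappa$ and $M=2nM_0/(\kappa^2\del)$. Let $e$ run through the $2n$ vectors $\pm e_1,\dots,\pm e_n$. For each $e$, Lemmas \ref{lem:three} and \ref{lem:test}(i) give $\int\rho^2d\mu\le M_0/M$. By Chebyshev's inequality, outside a set of measure at most $\del$, every $x$ has for each $e$ a maximizer $(y_e,z_e)$ with $|y_e/h-e|\le\kappa$. Fix such an $x$.

For a given $e$ we have $|y_e|\le2h$ and $|p_+-p_-|\le C_\del h$. By \eqref{first} and Proposition \ref{prop:semi},
\begin{align*}
u(x+z_e)&\le u(x_+)-p_+\cdot y_e+Ch^2,\\
v(x+z_e)&\le v(x_-)+p_-\cdot y_e+Ch^2 .
\end{align*}
Add these and use $|z_e|\le2Kh^2$ to get
\[
u(x+y_e)+v(x-y_e)-u(x)-v(x)\ge-C_\del h^2 .
\]
Pick $p\in D^+u(x)$ and $p'\in D^+v(x)$. The functions
\begin{align*}
\tilde u(\xi)&=u(x+\xi)-u(x)-p\cdot\xi-C|\xi|^2,\\
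\tilde v(\xi)&=v(x+\xi)-v(x)-p'\cdot\xi-C|\xi|^2
\end{align*}
are concave and nonpositive, and
\begin{equation}\label{three}
\tilde u(y_e)+\tilde v(-y_e)+(p-p')\cdot y_e\ge-C_\del h^2\qquad\text{for every }e .
\end{equation}

For each unit vector $\nu$, some $e$ satisfies $\nu\cdot y_e\ge(n^{-1/2}-\kappa)h=r$. Taking $\nu$ in the direction of $p'-p$, we deduce from \eqref{three} that $|p-p'|\le C_\del h$. Then \eqref{three} gives $\tilde u(y_e)\ge-C_\del h^2$ and $\tilde v(-y_e)\ge-C_\del h^2$ for all $e$. The property of $\nu$ also shows that the convex hull of the $y_e$ contains $B(0,r)$. By concavity, $|\tilde u|+|\tilde v|\le C_\del h^2$ on this ball. Since
\[
(u-v)(x+\xi)-(u-v)(x)=\tilde u(\xi)-\tilde v(\xi)+(p-p')\cdot\xi,
\]
the proposition follows.
\end{proof}

The second estimate is of Alexandrov--Krylov type. We write $E^r$ for the open $r$-neighborhood of $E$, and $|E|$ for Lebesgue outer measure.

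\begin{lem}\label{lem:spread}
Let $\rank A(x_0)=k$. There are $r_0,c_0>0$ such that
\[
|E^r|\ge c_0\,\mu(E)^k\,r^{n-k}
\]
for all nonempty Borel sets $E\subset B(x_0,r_0)$, all $r\in(0,r_0]$, and all holonomic $\mu$ supported in $\T^n\times\ol B_R$.
\end{lem}

\begin{proof}
The case $k=0$ is clear. Otherwise relabel the coordinates as $x=(x',x'')\in\R^k\times\R^{n-k}$, so that the $x'$-block $A'$ of $A$ satisfies $A'\ge\lambda I$ on $B(x_0,2r_0)$ for some $\lambda>0$ and $r_0<1/4$. Let $\chi\ge0$ be smooth, supported in this ball, and equal to $1$ on $B(x_0,r_0)$. Let $D\subset\R^k$ be the open $r/2$-neighborhood of the projection of $E$.

Transport $D$ optimally onto the centered ball of the same volume. By the theorems of Brenier \cite{Br} and McCann \cite{Mc}, the transport map is the gradient of a convex function $\varphi$ on $\R^k$ with $|D\varphi|\le C|D|^{1/k}$, whose pointwise Hessian has determinant $1$ almost everywhere in $D$. Hence $\Delta\varphi\ge k\mathbf 1_D$ in the sense of distributions. Normalize $\varphi(x_0')=0$, and let $\varphi_\eta=\gamma_\eta*\varphi$. Testing $\mu$ with $\chi(x)\varphi_\eta(x')$ and using the convexity of $\varphi_\eta$, we get
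\[
\lambda k\int\chi\,(\gamma_\eta*\mathbf 1_D)(x')\,d\mu\le\int\chi\tr(A'D^2\varphi_\eta)\,d\mu\le C|D|^{1/k}.
\]
Letting $\eta\to0$ gives $\mu(E)\le C|D|^{1/k}$. Over each point of $D$, the set $E^r$ contains an $(n-k)$-dimensional ball of radius $r/2$. Fubini's theorem completes the proof.
\end{proof}

\section{Proof of the three-point lemma}\label{sec:three}

Let $\psi$ be smooth, and let $G-\psi$ have a strict local maximum at $x_0$. Define $G_\ep$ by \eqref{defG}, with $u,v$ replaced by the smooth functions $u_\ep,v_\ep$ of Lemma \ref{lem:smooth}. Then $G_\ep-\psi$ has a local maximum at a point $x=x_\ep$ with $x_\ep\to x_0$. Let $(y,z)$ be a maximizer for $G_\ep(x)$, and keep the notation $x_\pm$, $s$, $p_\pm$. The smooth function
\[
(x,y,z)\mapsto\frac{u_\ep(x+z+y)+v_\ep(x+z-y)}2-Mh^2Q\Big(\frac yh-e\Big)-\frac{|z|^2}{2h^2}-\psi(x)
\]
has a local maximum at this triple. Below, $C$ depends only on $H$ and $\sigma$.

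\emph{First order conditions.} We have $Du_\ep(x_+)=p_+$, $Dv_\ep(x_-)=p_-$, and
\[
D\psi(x)=\frac{p_++p_-}2=\frac z{h^2},\qquad b:=\frac{p_+-p_-}2=Mh(1+|s|^2)s .
\]
In particular $|p_\pm|\le K$ and $|z|\le Kh^2$. Note also that $|y|\le h(1+|s|)$.

\emph{Second order conditions.} For each column $\sigma_l$, differentiate twice in the direction $(\sigma_l(x),\eta_l,\zeta_l)$, where
\[
\eta_l=\frac{\sigma_l(x_+)-\sigma_l(x_-)}2,\qquad\zeta_l=\frac{\sigma_l(x_+)+\sigma_l(x_-)}2-\sigma_l(x).
\]
Along this direction, $x_\pm$ moves with velocity exactly $\sigma_l(x_\pm)$. Since $\sigma\in C^{1,1}$, we have $|\eta_l|\le C|y|$ and $|\zeta_l|\le C(|y|^2+|z|)$. Moreover $D^2Q(s)\le(1+3|s|^2)I$. Summing over $l$ gives
\begin{equation}\label{second}
\begin{aligned}
&\tfrac12\tr(AD^2u_\ep)(x_+)+\tfrac12\tr(AD^2v_\ep)(x_-)-\tr(AD^2\psi)(x)\\
&\qquad\le\sum_l\Big(MD^2Q(s)\eta_l\cdot\eta_l+\frac{|\zeta_l|^2}{h^2}\Big)\le CMh^2(1+|s|^4).
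\end{aligned}
\end{equation}

\emph{The Hamiltonian.} On $\T^n\times\ol B_K$, the Hessian of $H$ is bounded and $D^2_{pp}H$ is uniformly positive. Expand $H$ around $(x+z,D\psi(x))$ in the two opposite directions $\pm(y,b)$. The first order terms cancel, and the mixed terms are absorbed by Young's inequality. Thus, for some $\theta_0>0$,
\begin{equation}\label{ham}
H(x,D\psi(x))\le\tfrac12H(x_+,p_+)+\tfrac12H(x_-,p_-)-\theta_0|b|^2+C|y|^2+C|z| .
\end{equation}

Combine \eqref{second} and \eqref{ham} with $F[u_\ep]\le\ep$, $F[v_\ep]\le\ep$ and $|b|^2\ge M^2h^2(|s|^2+|s|^4)$. We obtain
\[
F[\psi](x)\le\ep+C_1Mh^2(1+|s|^4)-\theta_0M^2h^2(|s|^2+|s|^4).
\]
Set $M_0=\max(1,C_1/\theta_0)$. For $M\ge M_0$ the quartic terms have a nonpositive sum, so
\[
F[\psi](x)\le\ep+\theta_0Mh^2(M_0-M|s|^2).
\]
Along a sequence $\ep\to0$, the pairs $(y,z)$ converge to a maximizer for $G(x_0)$. The limit of $|s|$ is therefore at least $\rho(x_0)$, and Lemma \ref{lem:three} follows. \qed

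\section{Proof of Theorems \ref{thm:aubry} and \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:aubry}]
Part (i) follows from Lemma \ref{lem:contact} and Proposition \ref{prop:strict}.

In (ii), Proposition \ref{prop:class} shows that (a) implies (b). If $y\notin\cA$, apply \eqref{bump} with $\chi(y)=1$ and $\chi=0$ near $\cA$. This shows that $[y]$ misses $\cA$, so (b) fails. Moreover, if $F[u]\le-f$ with $f\ge0$ and $f(y)>0$, then $\int L\,d\mu\ge\int f\,d\mu$ for all holonomic $\mu$, so (c) fails too.

Conversely, suppose (c) fails for some $\del$ and $U$. Take a smooth $f$ with $0\le f\le\del\mathbf 1_U$ and $f(y)>0$. Let $(w,c_f)$ solve the ergodic problem $F[w]+f=c_f$. Lemma \ref{lem:contact}, applied to $H+f-c_f$, yields a holonomic $\mu$ with $c_f=-\int(L-f)\,d\mu\le0$. Thus $w$ is a subsolution that is strict at $y$, and (a) fails.

For (iii), Lemma \ref{lem:contact} gives $\max_{\T^n}(u-v)=\max_{\cA}(u-v)$ for any two solutions. So restriction is an isometric order embedding, and it is onto $\cT$ by Proposition \ref{prop:extend}. The set $\cT$ is closed because the set of solutions is closed. Its other properties are inherited from $\cS$.
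\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w=u-v$ and $\cV=w(\cA)$. The function $w$ is constant on each static class. By Proposition \ref{prop:class}, for every $t\in\cV$ we can choose a Mather measure $\mu_t$ supported in $(\cA\cap\{w=t\})\times\ol B_R$.

\emph{Step 1. Localization.} For each nonempty $\cA_k$, take either a number $d_k>\dim_P\cA_k$ or $d_k=n$. Write $\cA_k$ as a countable union of Borel sets $Z$, each contained in a ball $B(x_0,r_0)$ from Lemma \ref{lem:spread} with $x_0\in\cA_k$, and each satisfying $|Z^r|\le C_Zr^{n-d_k}$ for $r\le1$. Every $\mu_t$ gives positive mass to one of these sets. Hence $\cV$ is a countable union of sets
\[
\cV'=\{t\in\cV:\mu_t(Z)\ge2\del\}.
\]
Fix one of them, together with its $Z$, $k$ and $\del$. Put $\Lambda=4C_\del$, and for small $r$ let
\[
E_t=\big\{x\in Z:\ w(x)=t,\ \osc_{B(x,2r)}w\le\Lambda r^2\big\},\qquad N_t=(E_t)^r .
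\]
For $t\in\cV'$, Proposition \ref{prop:flat} gives $\mu_t(E_t)\ge\del$. By Lemma \ref{lem:spread},
\begin{equation}\label{vol}
|N_t|\ge c_1r^{n-k},
\end{equation}
where $c_1>0$ is independent of $t$ and $r$. Setting $\omega_r(x)=r^{-2}\osc_{B(x,r)}w$, we also have
\begin{equation}\label{level}
|w(x)-t|\le r^2\omega_r(x)\le\Lambda r^2\qquad\text{for }x\in N_t .
\end{equation}

\emph{Step 2. The dimension bound.} By \eqref{level}, the sets $N_t\subset Z^r$ are pairwise disjoint when $t$ ranges over a $3\Lambda r^2$-separated subset of $\cV'$. By \eqref{vol}, such a subset has at most $Cr^{k-d_k}$ points. So $\cV'$ is empty or has upper box dimension at most $(d_k-k)/2$. Letting $d_k\downarrow\dim_P\cA_k$ proves \eqref{dimbound}.

\emph{Step 3. Proof of} (i). Under (R), we can take $d_k<k+2$ if $k\le n-3$, and $d_k=n$ if $k\ge n-2$. Step 2 then gives $|\cV'|=0$ unless $k=n-2$. Assume therefore that $k=n-2$.

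By Proposition \ref{prop:semi} and Alexandrov's theorem, $w$ has a second order Taylor expansion almost everywhere. Its Hessian is almost everywhere the approximate derivative of $Dw$, so it vanishes almost everywhere on $\{Dw=0\}$. Consequently, for almost every $x$, the quantity $\omega_r(x)$ tends either to $0$ or to $\infty$ as $r\to0$. For fixed $\ep>0$, the sets $Y_r=\{\ep<\omega_r\le\Lambda\}$ thus satisfy $|Y_r|\to0$.

Let $\cV_1$ consist of those $t\in\cV'$ with $|N_t\cap Y_r|\ge c_1r^2/2$. A $3\Lambda r^2$-separated subset of $\cV_1$ has at most $2|Y_r|/(c_1r^2)$ points. Taking a maximal one, we get
\[
|\cV_1|\le12\Lambda|Y_r|/c_1 .
\]
For $t\in\cV'\setminus\cV_1$, the set $N_t\setminus Y_r$ has measure at least $c_1r^2/2$ by \eqref{vol}. On it, $|w-t|\le\ep r^2$ by \eqref{level}. So a $3\ep r^2$-separated subset of $\cV'\setminus\cV_1$ has at most $2/(c_1r^2)$ points, and
\[
|\cV'\setminus\cV_1|\le12\ep/c_1 .
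\]
Letting $r\to0$ and then $\ep\to0$ gives $|\cV'|=0$. This proves (i).

\emph{Step 4. Proof of} (ii)--(iv). By (i), the difference of two solutions maps each component of $\cA$ onto an interval of length zero. By Proposition \ref{prop:extend}, the same holds for the difference of two subsolutions. Hence each component lies in one static class.

Conversely, two different components of the compact set $\cA$ are separated by a relatively open and closed subset. Its indicator extends to a smooth function $\chi$ that is locally constant near $\cA$. By \eqref{bump}, the two components lie in different classes. Since static classes are contained in $\cA$, as shown in the proof of Theorem \ref{thm:aubry}, this proves (ii).

If there are $N<\infty$ components, then $\cT-u_*|_{\cA}$ lies in the span of their indicators. By \eqref{bump} and convexity it contains a neighborhood of $0$ in this span. If there are infinitely many components, $\cA$ has partitions into arbitrarily many nonempty open and closed sets, and \eqref{bump} shows that $\cT$ is infinite dimensional. Theorem \ref{thm:aubry}(iii) now gives (iii) and (iv).
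\end{proof}

We close with the two examples announced in the introduction.

\begin{ex}[No $C^1$ subsolution]\label{ex:kink}
Let $n=1$ and $\sigma=(\sin\pi x\cos\pi x,\ \sin^2\pi x)$, so that $A=\sin^2\pi x$. Let
\[
H=\frac{p^2}2-\frac{\pi^2}2\cos^2\pi x+\pi^2|\sin\pi x|^3 .
\]
Then (H1)--(H3) hold, and $u=-|\sin\pi x|$ solves (E) with $c=0$. On $(0,1)$, let $\varrho$ be the probability density proportional to $A^{-1}e^{-1/\sin\pi x}$. It vanishes to infinite order at the endpoints and satisfies $(A\varrho)'=-u'\varrho$. Hence the lift of $\varrho\,dx$ to the graph $q=u'(x)$ is holonomic. Its action is $\int(u'^2-Au'')\varrho\,dx=0$. So $\cA=\T$, and by Theorem \ref{thm:main}(ii) every subsolution is $u$ plus a constant. None of them is differentiable at $0$.
\end{ex}

\begin{ex}[Sharpness]\label{ex:sharp}
We adapt the use of Whitney's example in \cite{M2}. Let $k\ge0$, $n=k+3$ and $2<d<3$. By Assouad \cite{As}, there is an arc $\Gamma\subset\R^3$ with a parametrization $\alpha:[0,1]\to\Gamma$ such that $|\alpha(s)-\alpha(t)|$ is comparable to $|s-t|^{1/d}$. We place a small copy of it in $\T^3$.

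Whitney's extension theorem \cite[Chapter VI]{St} provides $\varphi\in C^{2,d-2}(\T^3)$ with $\varphi(\alpha(t))=t$ and with $D\varphi=0$, $D^2\varphi=0$ on $\Gamma$. Thus $|D\varphi|\le C\dist(\cdot,\Gamma)^{d-1}$. Let $V$ be a large multiple of the $(2d-2)$-th power of a regularized distance to $\Gamma$. Then $V\in C^2$, $V\ge|D\varphi|^2$, and $V$ vanishes exactly on $\Gamma$. Consider
\[
-\Delta_{x'}u+|Du|^2-V(x'')=c,\qquad(x',x'')\in\T^k\times\T^3 .
\]
For $a\in\Gamma$, the measure $dx'\otimes\del_{x''=a}\otimes\del_{q=0}$ is holonomic and has zero action. Both $0$ and $\varphi(x'')$ are subsolutions for $c=0$, and $0$ is strict off $\T^k\times\Gamma$. Hence the ergodic constant is $0$ and $\cA=\T^k\times\Gamma$.

Here (H1)--(H3) hold, $\rank A\equiv n-3$, and $\dim_P\cA_k=k+d$. The set $\cA$ is connected. Nevertheless, Proposition \ref{prop:extend} applied to $\varphi$ and to $0$ gives two solutions whose difference maps $\cA$ onto $[0,1]$.
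\end{ex}

\end{document}
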